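\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{cla}[thm]{Claim}
\newtheorem{fact}[thm]{Fact}
\newtheorem{obs}[thm]{Observation}

\newcommand{\E}{\mathbb{E}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\opton}{\mathrm{OPT}_{\mathrm{on}}}

\title{Optimal Posted Prices and Improved Approximations\\ for the Stationary Prophet Inequality Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the stationary prophet inequality problem, perishable items and impatient buyers arrive according to Poisson processes, and a seller maximizes her long-run average reward. We study how well the optimal online policy can be approximated.

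\smallskip
Our main results are (i) the exact approximation ratio of posted prices for a single good, which is $0.8149\ldots$, and (ii) a polynomial-time policy for any number of goods whose ratio exceeds $2/3$. Result (i) improves the $0.656$ bound of Kessel, Saberi, Shameli and Wajc (EC'22), and comes with the exact ratio for every supply rate and inventory capacity. Result (ii) improves the $1-1/e+\delta$ bound of AmaniHamedani, Aouad, Pollner and Saberi.
\end{abstract}

\section{Introduction}

How much does a seller lose by following a simple policy? In the classic prophet inequality problem \cite{KS}, one posted price earns half of what a clairvoyant seller earns \cite{SC}. This guarantee does not improve when the price is compared only with the optimal online policy \cite{NSS}.

\smallskip
Kessel, Saberi, Shameli and Wajc \cite{KSSW} raised the same question for markets that run forever, with stock that is replenished and perishes at random. Their \emph{stationary prophet inequality} problem is a special case of the dynamic matching model of \cite{AS,CILLN}. For a single good, they showed that a posted price earns $1/2$ of the offline optimum, which no online policy can beat, and $0.656$ of the online optimum. For multiple goods they obtained $15/56$ of the offline optimum.

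\smallskip
The offline benchmark is now understood. After improvements in \cite{PW,AAPS}, Arnosti, Niazadeh, Nuti and Simon \cite{ANNS} attained the optimal ratio of $1/2$ for any number of goods, and for general dynamic matching.

\smallskip
Less is known about the online benchmark. For a single good, policies that adapt to the inventory level admit an approximation scheme \cite{AAS}, but to our knowledge $0.656$ has remained the best bound for a posted price. For multiple goods, Aouad and Sarita\c{c} \cite{AS} obtained $1-1/e\approx0.632$, and AmaniHamedani, Aouad, Pollner and Saberi \cite{AAPS} improved this by a small constant $\delta>0$. Yan and Varma \cite{YV} showed that the optimal value is NP-hard to approximate within some constant factor.

\smallskip
We ask for the true ratio of posted prices, and for a substantial gain over $1-1/e$ with many goods.

\subsection{Our contributions}

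Our first result settles the single-good question. Let
\[
\rho^*\triangleq\inf_{\lambda>0}\ \Big(1+\frac1\lambda\Big)\Bigg(1-\bigg(\sum_{q=0}^\infty\frac{\lambda^q}{(\lambda+1)\cdots(\lambda+q)}\bigg)^{-1}\Bigg).
\]

\begin{thm}\label{thm:single}
Every single-good instance has a posted-price policy that is a $\rho^*$-approximation of the optimal online policy. This fails for every larger constant. Moreover, $0.8149<\rho^*<0.8150$.
\end{thm}

We add one constraint to the linear program of \cite{KSSW}. We then prove that the reciprocal of the probability of having stock is convex in the rate of accepted buyers. This convexity yields both the guarantee and the matching instance. As in \cite{KSSW}, and in the work of Besbes, Elmachtoub and Sun \cite{BES} on reusable resources, our price accepts buyers at the average rate at which the benchmark sells while it has stock.

\smallskip
Our second result allows any number of goods, with arbitrary rates and bids.

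\begin{thm}\label{thm:multi}
The multi-good problem has a polynomial-time policy that is a $0.667$-approximation of the optimal online policy.
\end{thm}

The proof rounds a new convex relaxation. From \cite{AAPS} we borrow the ideas of letting items propose to buyers, of comparing with independent infinite-server queues, and of splitting items at random into priority classes. Our analysis bounds the effect of the earlier classes on a later one by a \emph{linear} function of their history. Only two-point correlations are then needed, and these are explicit. Unlike the constant of Theorem~\ref{thm:single}, this one is not claimed to be optimal. The best polynomial-time ratio for many goods remains open.

\medskip
\noindent\textbf{Bounded inventory.}
We determine the ratio of posted prices for every supply rate and every inventory capacity $C$ (Lemmas~\ref{lem:lower} and~\ref{lem:upper}). For $C=2$ and $C=3$ the worst-case ratios are $2/3$ and $3/4$, where \cite{KSSW} obtained $0.615$ and $0.647$. No policy with capacity $C$ guarantees more than $C/(C+1)$ \cite[Lemma 4.6]{KSSW}, so at these capacities posted prices have the best guarantee among all policies.

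\section{Preliminaries}\label{sec:prelims}

\textbf{Problem statement.}
There are finite sets $\calG$ of goods and $\calB$ of buyer types. Items of good $i$ arrive at Poisson rate $\lambda_i>0$, and each perishes at rate $\mu_i>0$. Buyers of type $j$ arrive at Poisson rate $\gamma_j>0$ and bid $v_{ij}\ge0$ for good $i$. An item is \emph{available} until it perishes, is sold or is discarded. The seller may sell one available item to an arriving buyer, and collects the bid. With inventory capacity $C$, an item that finds $C$ available items of its good is discarded. By default $C=\infty$.

We write $\opton$ for the best long-run average reward of an online policy with unbounded capacity. A single-good \emph{posted-price policy} accepts bids above a fixed threshold, rejects bids below it, and accepts bids equal to it with a fixed probability. We write $z^+=\max\{z,0\}$.

\subsection{Prior LP benchmarks}

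Consider an online policy that starts with no items and, without loss of generality, never discards. Its long-run averages are taken in expectation, along a sequence of horizons on which all those we use converge. Let $n_i$ be the average number of available items of good $i$, and let $\gamma_jy_{ij}$ be the rate at which they are sold to type $j$. Put $y_j(S)\triangleq\sum_{i\in S}y_{ij}$. As observed in \cite{AS},
\begin{equation}\label{eq:basic}
\mu_in_i+\sum_{j}\gamma_jy_{ij}=\lambda_i,\qquad 0\le y_{ij}\le n_i,\qquad y_j(\calG)\le1.
\end{equation}
The first constraint is flow balance. The second holds because Poisson arrivals see time averages (PASTA \cite{Wolff}).

\subsection{Queuing theory background}

For a single good we drop the subscript $i$ and rescale time so that $\mu=1$. For $\gamma>-1$ and $C\in\{1,2,\dots,\infty\}$, define
\[
U_C(\gamma)\triangleq\sum_{q=1}^C\prod_{r=1}^q\frac{\lambda}{r+\gamma},\qquad
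P_C(\gamma)\triangleq\frac{U_C(\gamma)}{1+U_C(\gamma)},\qquad
\rho_C(\lambda)\triangleq\Big(1+\frac1\lambda\Big)P_C(\lambda).
\]
Thus $\rho^*=\inf_\lambda\rho_\infty(\lambda)$. Solving a birth-death chain gives the following.

\begin{lem}[{\cite[Lemma 2.3]{KSSW}}]\label{lem:avail}
If the seller has capacity $C$ and accepts buyers at a constant total rate $\gamma\ge0$, then some item is available with stationary probability $P_C(\gamma)$.
\end{lem}

We also use a form of a classical moment inequality from reliability theory \cite{BP}. A proof appears in Appendix~\ref{app:prelims}.

\begin{fact}\label{fact:laplace}
Let $g$ be positive on $(0,\infty)$, with $\mathcal L(z)=\int_0^\infty e^{-zt}g(t)\,dt$ finite for $z>0$. If $g$ is log-concave, then $1/\mathcal L$ is convex on $(0,\infty)$. If $g$ is log-convex, then $1/\mathcal L$ is concave there.
\end{fact}

\section{Tighter benchmarks}

\subsection{A new linear constraint for one good}

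\begin{lem}\label{lem:lp}
For a single good, $\opton$ is at most the maximum $\mathrm{LP}$ of $\sum_jv_jx_j$ subject to
\[
0\le x_j\le\gamma_jw,\qquad w\le1,\qquad w+\sum_jx_j\le\lambda,\qquad (2+\lambda)w+\sum_jx_j\le2\lambda .
\]
\end{lem}
\begin{proof}
Given a policy, let $x_j=\gamma_jy_j$. Let $w$ and $w_1$ be the fractions of time with at least one and with exactly one available item. PASTA gives $x_j\le\gamma_jw$. By \eqref{eq:basic} we have $n=\lambda-\sum_jx_j$, so $n\ge w$ gives the third constraint.

The inventory moves from $0$ to $1$ at rate $\lambda(1-w)$. It moves back at the same rate, to which perishing contributes $w_1$. Hence $n\ge2w-w_1\ge2w-\lambda(1-w)$, which is the last constraint.
\end{proof}

\subsection{A new convex constraint for many goods}

If a policy sells an item at almost every opportunity, then it has little control over when that item is available. The next lemma quantifies this. The case where every $J_i$ is empty is the subset constraint of \cite{AAPS}.

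\begin{lem}\label{lem:pass}
Fix an online policy, $T\subseteq\calG$, and sets $J_i\subseteq\calB$ for $i\in T$. Let
\[
\nu_i=\frac{\lambda_i}{\mu_i+\sum_{k\in J_i}\gamma_k},\qquad
\eps_i=\frac{\sum_{k\in J_i}\gamma_k(n_i-y_{ik})}{\mu_i+\sum_{k\in J_i}\gamma_k},
\]
and let $\nu(T)$ and $\eps(T)$ be their sums over $T$. Then $y_j(T)\le1-e^{-\nu(T)}+\eps(T)$ for every $j$.
\end{lem}
\begin{proof}
By PASTA, $y_j(T)$ is at most the fraction of time at which an item of a good in $T$ is available. Call an item of good $i$ \emph{untouched} if it has not perished and no buyer of a type in $J_i$ has arrived since it did. Given the buyers' arrivals, the number of untouched items of goods in $T$ is Poisson. Its mean has expectation at most $\nu(T)$. By Jensen's inequality, such an item exists with probability at most $1-e^{-\nu(T)}$.

Every other available item of good $i$ has been \emph{passed over}: it was available to a buyer in $J_i$ and was not sold. Such passes occur at rate $\sum_{k\in J_i}\gamma_k(n_i-y_{ik})$. A pass remains the latest pass of an available item at most until that item perishes or another buyer in $J_i$ arrives. This takes expected time $1/(\mu_i+\sum_{k\in J_i}\gamma_k)$. So on average there are at most $\eps_i$ such items.
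\end{proof}

We combine these inequalities into one, in the spirit of the converse Jensen inequality of Huang and Shu \cite{HS}.

\begin{lem}\label{lem:quad}
Every online policy satisfies, for all $j\in\calB$ and $S\subseteq\calG$,
\begin{equation}\label{eq:quad}
\sum_{i\in S}\frac1{\lambda_i}\Big(\mu_iy_{ij}^2+\sum_{k\in\calB}\gamma_k\big((y_{ij}+y_{ik}-n_i)^+\big)^2\Big)\le y_j(S)-\frac{y_j(S)^2}2 .
\end{equation}
\end{lem}
\begin{proof}
By \eqref{eq:basic}, the function $u_i(z)=\big(\mu_iz+\sum_k\gamma_k(z+y_{ik}-n_i)^+\big)/\lambda_i$ is an increasing bijection from $[0,n_i]$ to $[0,1]$. Let $z_i(u)$ be its inverse. The left side of \eqref{eq:quad} equals
\[
2\sum_{i\in S}\int_0^{y_{ij}}u_i(z)\,dz=2\int_0^1\sum_{i\in S}\big(y_{ij}-z_i(u)\big)^+du .
\]
Fix $u$. Take $T=\{i\in S:y_{ij}>z_i(u)\}$ and $J_i=\{k:z_i(u)+y_{ik}>n_i\}$ in Lemma~\ref{lem:pass}. The equation $u_i(z_i(u))=u$ rearranges to $z_i(u)=u\nu_i+\eps_i$. So the integrand is $w-u\,\nu(T)$, where $w=y_j(T)-\eps(T)\le y_j(S)$. In particular $w\ge0$. Lemma~\ref{lem:pass} gives $\nu(T)\ge-\ln(1-w)$, so the integrand is at most
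\[
w+u\ln(1-w)=\int_0^w\Big(1-\frac u{1-s}\Big)ds\le\int_0^{y_j(S)}\Big(1-\frac u{1-s}\Big)^+ds .
\]
Integrating over $u$ and doubling gives $\int_0^{y_j(S)}(1-s)\,ds$, which is the right side of \eqref{eq:quad}.
\end{proof}

Call $S$ a \emph{prefix} of type $j$ if $S=\{i:v_{ij}>v\}$ for some $v\ge0$.

\begin{cor}\label{cor:cp}
Let $\mathrm{CP}$ be the maximum of $\sum_{i,j}\gamma_jv_{ij}y_{ij}$ subject to \eqref{eq:basic}, and to \eqref{eq:quad} for every $j$ and every nonempty prefix of $j$. Then $\mathrm{CP}\ge\opton$.
\end{cor}

This is a convex program of polynomial size. Making all $y_{ij}$ equal and small satisfies its inequalities strictly. The ellipsoid method therefore finds a feasible solution of value at least $0.9999\,\mathrm{CP}$ in polynomial time.

\section{Improved approximation ratios}\label{sec:ratios}

\subsection{Single-good problem}

Fix $\lambda$ and $C$, and let $f(\gamma)\triangleq1/P_C(\gamma)=1+1/U_C(\gamma)$. Both halves of Theorem~\ref{thm:single} rest on the following lemma.

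\begin{lem}\label{lem:convex}
On $(-1,\infty)$ the function $f$ is convex and $0<f'\le1/\lambda$. Also $f(\gamma)\to1$ as $\gamma\to-1$.
\end{lem}
\begin{proof}
Let $e_C(z)=\sum_{0\le k<C}z^k/k!$. The Beta integral and the substitution $s=1-e^{-t}$ give
\begin{equation}\label{eq:beta}
U_C(\gamma)=\lambda\int_0^1(1-s)^\gamma e_C(\lambda s)\,ds=\lambda\int_0^\infty e^{-(1+\gamma)t}\,e_C\big(\lambda(1-e^{-t})\big)\,dt .
\end{equation}
For finite $C$, the derivative of $\ln e_C(z)$ is $1-\frac{z^{C-1}/(C-1)!}{e_C(z)}$, which is nonnegative and nonincreasing for $z>0$. For $C=\infty$ it is $1$. Since $1-e^{-t}$ is concave, $e_C(\lambda(1-e^{-t}))$ is log-concave in $t$. Hence $f$ is convex by Fact~\ref{fact:laplace}.

Clearly $U_C'<0$, so $f'>0$. The first term of $U_C$ gives $1<f(\gamma)\le1+(1+\gamma)/\lambda$. This yields the limit at $-1$ and, by convexity, the bound $f'\le1/\lambda$.
\end{proof}

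We need two estimates at particular points, which we prove in Appendix~\ref{app:single}.

\begin{cla}\label{cla:points}
We have $U_C(\lambda)\le\lambda$. If $\lambda>1$, then $f(\lambda-2)\le1/\rho_C(\lambda)$.
\end{cla}

\subsubsection{Proof of Theorem~\ref{thm:single} (algorithmic result)}

\begin{lem}\label{lem:lower}
Every single-good instance with supply rate $\lambda$ has a posted-price policy with capacity $C$ that earns at least $\rho_C(\lambda)\cdot\opton$.
\end{lem}
\begin{proof}
Let $(x,w)$ be optimal in Lemma~\ref{lem:lp}. We may assume $w>0$. Post the price that accepts buyers at total rate $\gamma^*=\sum_jx_j/w$. Since it accepts the highest bids, its accepted bids per unit time total at least $\sum_jv_jx_j/w$. By Lemma~\ref{lem:avail} and PASTA, it earns at least $\mathrm{LP}/(wf(\gamma^*))$. The last three constraints of the LP say that $1/w\ge\Theta(\gamma^*)$, where
\[
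\Theta(\gamma)\triangleq\max\Big\{1,\ \frac{2+\lambda+\gamma}{2\lambda},\ \frac{1+\gamma}\lambda\Big\}.
\]
So, writing $\rho=\rho_C(\lambda)$, it suffices to show that $f(\gamma)\le\Theta(\gamma)/\rho$ for all $\gamma\ge0$.

The function $\Theta$ is piecewise linear, with breakpoints $\lambda-2$ and $\lambda$. At $\gamma=\lambda$ the desired inequality is an equality, by the definition of $\rho$. Also $\rho\le1$, because $U_C(\lambda)\le\lambda$. There are three cases.

If $\gamma\ge\lambda$, the inequality holds because $f'\le1/\lambda$, while $\Theta/\rho$ has slope at least $1/\lambda$.

If $\gamma<\lambda$ and $\lambda>1$, Claim~\ref{cla:points} gives the inequality at $\lambda-2$. It extends to $[\lambda-2,\lambda]$ by convexity, and to smaller $\gamma$ by monotonicity.

If $\gamma<\lambda\le1$, then $U_C(\lambda)\le1$, so $f(\lambda)\ge2$. Convexity between $-1$ and $\lambda$ gives
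\[
f(\gamma)\le\frac{(\lambda-\gamma)+(1+\gamma)f(\lambda)}{1+\lambda}\le\frac{2+\lambda+\gamma}{2(1+\lambda)}\,f(\lambda)=\frac{\Theta(\gamma)}\rho .\qedhere
\]
\end{proof}

Taking $C=\infty$ proves the first assertion of Theorem~\ref{thm:single}. The constants are evaluated in Appendix~\ref{app:single}.

\begin{cla}\label{cla:values}
We have $0.8149<\rho^*<0.8150$. For $C\le3$, we have $\inf_\lambda\rho_C(\lambda)=C/(C+1)$.
\end{cla}

\subsection{Multi-good problem}

Fix a feasible solution $(n,y)$ of the convex program. By \eqref{eq:basic}, every $n_i$ is positive. Define
\[
p_{ij}\triangleq\frac{y_{ij}}{n_i},\qquad H_i\triangleq\frac{\lambda_i}{n_i}=\mu_i+\sum_j\gamma_jp_{ij},\qquad
q_{ij}^r\triangleq\begin{cases}p_{ij}&r=1,2,3,4,\\ p_{ij}(2-p_{ij})&r=5.\end{cases}
\]
Algorithm~\ref{alg:tiers} splits the items into five tiers. Earlier tiers shield later ones from buyers, so items in later tiers last longer. The last tier spends some of this gain on proposing more often.

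\begin{algorithm}[h]
\caption{}\label{alg:tiers}
\begin{algorithmic}[1]
\For{each arriving item}
\State give it a uniformly random tier $r\in\{1,\dots,5\}$, and mark it \emph{fresh} if $r\le4$
\EndFor
\For{each arriving buyer, of type $j$}
\State each available item, of good $i$ and tier $r$, \emph{proposes} independently with probability $q_{ij}^r$
\State each tier $r\le4$ tosses a coin that shows heads with probability $1-e^{-(1-y_j(\calG))/5}$
\State a tier $r\le4$ \emph{blocks} if its coin shows heads or one of its fresh items proposes
\State among the proposers for which no earlier tier blocks, sell one with the highest bid
\EndFor
\end{algorithmic}
\end{algorithm}

The policy also acts between arrivals. Let $V_j^r(t)$ be the probability, given the state at time $t$, that no tier before $r$ would block a buyer of type $j$. It depends only on the fresh items of those tiers. An item of good $i$ in tier $r$ perishes or is sold at rate at most
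\[
d_i^r(t)\triangleq\mu_i+\sum_k\gamma_kq_{ik}^rV_k^r(t).
\]
Using a separate random clock for each item, the policy discards it at the rate that brings the total to exactly $d_i^r(t)$. It also removes the mark of each fresh item at rate $H_i-d_i^r(t)\ge0$. An item that loses its mark stays available. All these rates are sums of explicit products and can be computed in polynomial time.

\begin{obs}\label{obs:indep}
Given the history of the tiers before $r$, the items of tier $r$ evolve independently, and those of good $i$ leave at rate $d_i^r(t)$. For $r\le4$, the fresh items of good $i$ in tier $r$ form an $M/M/\infty$ queue with arrival rate $\lambda_i/5$ and service rate $H_i$. This queue is independent of the other such queues and of the earlier tiers.
\end{obs}
\begin{proof}
Every transition concerns one item. Its rate depends only on that item and on the fresh items of earlier tiers. So the process has the same generator as one built tier by tier, with independent clocks for all items. An item stops being fresh, by leaving or by losing its mark, at total rate $H_i$ in every state.
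\end{proof}

\paragraph{One buyer and one prefix.}
Since items perish, the process is ergodic, and we study it in steady state. Let a buyer of type $j$ arrive at time $0$, and fix a prefix $S$ of $j$. Write $y_i=y_{ij}$ and $y=y_j(S)$, and assume $y>0$. Our goal is to show that she buys a good in $S$ with probability at least $(1-e^{-11/10})y$. Define
\begin{gather*}
b_i^r\triangleq\frac1{H_i}\sum_k\gamma_kq_{ik}^r,\qquad \kappa_i^r\triangleq\frac1{H_i}\sum_k\gamma_k(q_{ik}^r)^2,\qquad b_i\triangleq b_i^1,\qquad\kappa_i\triangleq\kappa_i^1,\\
A\triangleq\sum_{i\in S}y_i(1-p_{ij}),\qquad B\triangleq\sum_{i\in S}y_ib_i,\qquad K\triangleq\sum_{i\in S}y_i\kappa_i .
\end{gather*}
Note that $\kappa_i\le b_i=1-\mu_i/H_i$. The extra proposals of the last tier help when $A$ is large, and shielding helps when $B$ is large relative to $K$. Our new constraint forces one of the two.

\begin{cla}\label{cla:ABK}
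$A+B-\frac34K\ge y^2/2$.
\end{cla}
\begin{proof}
For $p,p'\in[0,1]$ and $z=p+\frac34p'-1$, we have $((p+p'-1)^+)^2\ge pp'z$. This is trivial if $z\le0$, and otherwise $(z+p'/4)^2\ge zp'$. Apply it with $p=p_{ij}$ and $p'=p_{ik}$. The $i$th term of \eqref{eq:quad} is then at least
\[
y_i\Big((1-b_i)p_{ij}+(p_{ij}-1)b_i+\tfrac34\kappa_i\Big)=y_i\Big(p_{ij}-b_i+\tfrac34\kappa_i\Big).
\]
Summing over $S$ gives $y-A-B+\frac34K\le y-y^2/2$.
\end{proof}

Let $N_r$ be the event that none of the tiers $1,\dots,r$ blocks or has a proposer from $S$, and let $\alpha_r=\bbP[N_r]$, with $\alpha_0=1$. Let $\beta_r$ be the probability that $N_{r-1}$ holds and tier $r$ has no proposer from $S$.

By Observation~\ref{obs:indep}, the number of fresh proposers of good $i$ in a tier $r\le4$ is Poisson with mean $y_i/5$. So these tiers block independently, each with probability $1-e^{-1/5}$. Moreover, the coin of tier $r$ and its fresh proposers outside $S$ are independent of the event defining $\beta_r$. Hence for $r\le4$,
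\begin{equation}\label{eq:alpha}
\alpha_r\le e^{-r/5},\qquad \alpha_r=e^{-(1-y)/5}\beta_r .
\end{equation}
If $N_{r-1}$ holds and tier $r$ has a proposer from $S$, then the buyer gets a good in $S$, because $S$ is a prefix. These five events are disjoint, so
\begin{equation}\label{eq:success}
\bbP[\text{sale in }S]\ge\sum_{r=1}^5(\alpha_{r-1}-\beta_r)\ge1-\big(e^{(1-y)/5}-1\big)\sum_{r=1}^4e^{-r/5}-\beta_5 .
\end{equation}

It remains to bound $\beta_5$. The difficulty is that on $N_{r-1}$ the earlier tiers are likely to have been depleted in the recent past, and so to have shielded tier $r$ poorly. The term $L_r$ below pays for this correlation.

\begin{lem}\label{lem:tier}
Fix a tier $r$ and let $\omega=e^{-(r-1)/5}$. Let $\sigma_i=1$ if $r\le4$, and $\sigma_i=2-p_{ij}$ if $r=5$. Put
\[
Y=\sum_{i\in S}y_i\sigma_i,\qquad L_r=\frac12\Big(\sum_{i\in S}y_i\sigma_i\sqrt{\kappa_i^r}\Big)\big(\sqrt{yK}+1-y\big).
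\]
If $\alpha_{r-1}\le\omega\varphi$, then for every $\tau\ge1$ with $\tau Y/5\le1/2$,
\[
\beta_r\le\omega e^{-\tau Y/5}\bigg[\varphi+\frac\tau5\sum_{i\in S}y_i\sigma_i\Big(\big(\tau(1-b_i)-1\big)\varphi+\tau\omega b_i^r\Big)+\frac{\tau^2}5(1-\omega)L_r\bigg].
\]
\end{lem}
\begin{proof}
Given the earlier tiers, the number of proposers from $S$ in tier $r$ is Poisson with mean
\[
Z=\sum_{i\in S}\frac{\lambda_iq_{ij}^r}5\int_0^\infty\exp\Big(-\int_0^td_i^r(-s)\,ds\Big)dt .
\]
Thus $\beta_r=\E[\one_{N_{r-1}}e^{-Z}]$. We first bound $e^{-Z}$ by a linear function of the history. Let $h_i=H_i/\tau$ and
\[
X_i=\int_0^\infty e^{-h_it}d_i^r(-t)\,dt-1=\tau(1-b_i)-1+\sum_k\gamma_kq_{ik}^r\int_0^\infty e^{-h_it}V_k^r(-t)\,dt .
\]
By Jensen's inequality for the density $h_ie^{-h_it}$, the $i$th integral in $Z$ is at least $e^{-X_i}/h_i$. Also $\lambda_iq_{ij}^r/h_i=\tau y_i\sigma_i$. A second use of Jensen's inequality gives $Z\ge ze^{-X}$, where $z=\tau Y/5$ and $X=\sum_{i\in S}y_i\sigma_iX_i/Y\ge-1$.

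The derivative of $z(e^{-x}-1)+\ln(1+zx)$ has the sign of $e^x-1-zx$. Since $z\le1/2$, this is the sign of $x$ on $[-1,\infty)$. So this function has its minimum there, zero, at $x=0$. Therefore
\begin{equation}\label{eq:linear}
e^{-Z}\le e^{-z}(1+zX)=e^{-\tau Y/5}\Big(1+\frac\tau5\sum_{i\in S}y_i\sigma_iX_i\Big).
\end{equation}

Next we bound the correlation of $N_{r-1}$ with $V_k^r(-t)$. Consider the items of good $\ell$ in the tiers before $r$. The number that are fresh at a given time is Poisson with mean $(r-1)n_\ell/5$. For those fresh at both times $-t$ and $0$, the mean is smaller by the factor $e^{-H_\ell t}$. Let $W_k(t)=\sum_{\ell\in\calG}y_\ell p_{\ell k}e^{-H_\ell t}\in[0,1]$. On $N_{r-1}$ no tier before $r$ blocks, so
\begin{equation}\label{eq:pair}
\E[\one_{N_{r-1}}V_k^r(-t)]\le\E[V_j^r(0)V_k^r(-t)]=\omega^{2-W_k(t)}\le\omega\big(\omega+(1-\omega)W_k(t)\big).
\end{equation}
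The equality is Poisson thinning, and the last step is convexity in $W_k(t)$. By Cauchy--Schwarz and $h_i+H_\ell\ge2\sqrt{H_iH_\ell}/\tau$,
\[
\sum_k\gamma_kq_{ik}^r\int_0^\infty e^{-h_it}W_k(t)\,dt=\sum_{\ell\in\calG}y_\ell\,\frac{\sum_k\gamma_kq_{ik}^rp_{\ell k}}{h_i+H_\ell}\le\frac\tau2\sqrt{\kappa_i^r}\sum_{\ell\in\calG}y_\ell\sqrt{\kappa_\ell}.
\]
The last sum is at most $\sqrt{yK}+1-y$, by Cauchy--Schwarz on $S$ and $\kappa_\ell\le1$ outside $S$.

Now multiply \eqref{eq:linear} by $\one_{N_{r-1}}$, take expectations and apply \eqref{eq:pair}. This gives the lemma with $\alpha_{r-1}/\omega$ in place of $\varphi$. The coefficient of $\varphi$ in the bracket is at least $1-z>0$, so we may increase it to $\varphi$.
\end{proof}

Applying Lemma~\ref{lem:tier} to the tiers in turn, together with Claim~\ref{cla:ABK}, gives the next lemma. The calculations for it and for the claim after it appear in Appendix~\ref{app:multi}. Let $\psi(y)\triangleq\frac45+\frac{2y}{15}+\frac{y^2}6$.

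\begin{lem}\label{lem:last}
$\beta_5\le e^{-\psi(y)}$.
\end{lem}

\begin{cla}\label{cla:Phi}
Let $\Phi(y)\triangleq1-(e^{(1-y)/5}-1)\sum_{r=1}^4e^{-r/5}-e^{-\psi(y)}$. Then $\Phi(y)\ge(1-e^{-11/10})y$ on $[0,1]$.
\end{cla}

\begin{proof}[Proof of Theorem~\ref{thm:multi}]
By \eqref{eq:success}, Lemma~\ref{lem:last} and Claim~\ref{cla:Phi}, a buyer of type $j$ pays more than $v$ with probability at least $(1-e^{-11/10})\,y_j(\{i:v_{ij}>v\})$. Integrate over $v\ge0$ and sum over $j$. By PASTA, the policy earns at least $(1-e^{-11/10})\sum_{i,j}\gamma_jv_{ij}y_{ij}$ per unit time. Since $0.9999\,(1-e^{-11/10})>0.667$, Corollary~\ref{cor:cp} completes the proof.
\end{proof}

\section{Proof of Theorem~\ref{thm:single} (impossibility result)}

The hard instance has rare high bidders and frequent low bidders, like the one used against the offline benchmark in \cite{KSSW}. An adaptive seller keeps one item for the high bidders and sells the rest at once. We choose the high bid so that the best posted price accepts buyers at rate $\lambda$.

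\begin{lem}\label{lem:upper}
For every $\lambda>0$, every $C$ and every $\rho>\rho_C(\lambda)$, there is a single-good instance with supply rate $\lambda$ in which every posted-price policy with capacity $C$ earns less than $\rho\cdot\opton$.
\end{lem}
\begin{proof}
Let $a=f(\lambda)/f'(\lambda)-\lambda$. This is positive, since $f>1$ and $0<f'\le1/\lambda$. By Lemma~\ref{lem:convex}, $f$ lies above its tangent at $\lambda$, that is, $f(\gamma)\ge f'(\lambda)(a+\gamma)$ with equality at $\gamma=\lambda$. Hence
\begin{equation}\label{eq:tangent}
(a+\gamma)P_C(\gamma)\le(a+\lambda)P_C(\lambda)\qquad\text{for all }\gamma\ge0 .
\end{equation}
Let high bidders arrive at rate $\eps$ and bid $1+a/\eps$. Let low bidders arrive at rate $1/\eps$ and bid $1$. A posted price that accepts buyers at total rate $\gamma$ earns at most the left side of \eqref{eq:tangent}.

Now consider the policy that always accepts high bidders, and accepts low bidders when at least two items are available. Its stationary distribution has $\pi_1/\pi_0=\lambda/(1+\eps)$ and $\pi_{k+1}/\pi_k\le\lambda\eps$ for $k\ge1$. As $\eps\to0$, both $1-\pi_0$ and the mean inventory $n$ tend to $\lambda/(1+\lambda)$. The policy sells at rate $\lambda-n$, so it earns
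\[
a(1-\pi_0)+\lambda-n\ \longrightarrow\ (a+\lambda)\frac\lambda{1+\lambda}.
\]
The right side of \eqref{eq:tangent} divided by this limit is $\rho_C(\lambda)$.
\end{proof}

A posted price earns at least as much with unbounded capacity as with any finite one. So taking $C=\infty$ and the infimum over $\lambda$ completes the proof of Theorem~\ref{thm:single}.

\appendix
\section*{APPENDIX}

\section{Omitted proofs of Section~\ref{sec:prelims}}\label{app:prelims}

\begin{proof}[Proof of Fact~\ref{fact:laplace}]
Fix $z>0$ and let $T$ have density $g_z(t)=e^{-zt}g(t)/\mathcal L(z)$. Then $(1/\mathcal L)''(z)$ has the sign of $2\E[T]^2-\E[T^2]$. Let $\bar g$ be the exponential density with mean $\E[T]$. Its second moment is $2\E[T]^2$, and $g_z-\bar g$ integrates to zero against every affine function.

If $g$ is log-concave, then $\{g_z\ge\bar g\}$ is an interval, with endpoints $t_1\le t_2$. If $t_2=\infty$, then $\int(g_z-\bar g)(t-t_1)\,dt=0$ forces $g_z=\bar g$. Otherwise,
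\[
\E[T^2]-2\E[T]^2=\int_0^\infty(g_z-\bar g)(t-t_1)(t-t_2)\,dt\le0 .
\]
If $g$ is log-convex, then $\{g_z\le\bar g\}$ is an interval, and the signs are reversed.
\end{proof}

\section{Omitted proofs of Section~\ref{sec:ratios}}

\subsection{Single-good problem}\label{app:single}

\begin{proof}[Proof of Claim~\ref{cla:points}]
Let $t_q=\prod_{r=1}^q\frac\lambda{\lambda+r}$ and $t_0=t_{-1}=1$. Write $U_c=U_c(\lambda)=\sum_{q=1}^ct_q$ and $T_c=\sum_{q=1}^ct_{q-2}$. For $q\ge1$ we have $t_q\le\frac{\lambda^2}{(\lambda+q-1)(\lambda+q)}$. These bounds telescope to
\begin{equation}\label{eq:Uc}
U_c\le\frac{c\lambda}{\lambda+c}\le\lambda ,
\end{equation}
which proves the first statement.

Next we show that $D_c=\lambda(T_c-U_c)-T_cU_c$ is nonnegative. We have $D_0=0$. Using $\lambda(t_{q-1}-t_q)=qt_q$ for $q\ge0$,
\[
D_c-D_{c-1}=\big((c-1)t_{c-1}-t_{c-2}U_{c-1}\big)+t_c(c-T_c).
\]
The first term is nonnegative by \eqref{eq:Uc}, since $t_{c-2}=t_{c-1}(\lambda+c-1)/\lambda$. The second is nonnegative since $T_c\le c$. Thus $1+\lambda/T_C\le\lambda/U_C$, for $C=\infty$ as well by taking limits.

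For $\lambda>1$ we have $U_C(\lambda-2)=\frac\lambda{\lambda-1}T_C$. Therefore
\[
(1+\lambda)f(\lambda-2)=\lambda+1+\frac{\lambda^2-1}{\lambda T_C}\le\lambda+\frac\lambda{U_C}=\frac{1+\lambda}{\rho_C(\lambda)} .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Claim~\ref{cla:values}]
Write $\rho_\infty(\lambda)=(1+\lambda)/(\lambda+\Psi(\lambda))$, where $\Psi(\lambda)=\lambda/U_\infty(\lambda)$. By \eqref{eq:beta} and the substitution $t=-s-\ln(1-s)$,
\[
\frac1{\Psi(\lambda)}=\int_0^1\big((1-s)e^s\big)^\lambda ds=\int_0^\infty e^{-\lambda t}\,\frac{1-s(t)}{s(t)}\,dt .
\]
The derivative of $\ln\frac{1-s}s$ with respect to $t$ is $-1/s^2$, which is increasing. So $\Psi$ is concave by Fact~\ref{fact:laplace}. Summing the series gives, to within $10^{-5}$,
\[
\Psi(2.5)=1.79453,\qquad\Psi(2.6)=1.81737,\qquad\Psi(2.7)=1.83985 .
\]
In particular $\rho_\infty(2.6)<0.8150$.

The concave function $D(\lambda)=0.8149(\lambda+\Psi(\lambda))-(1+\lambda)$ takes the values $-0.00038$, $-0.00028$ and $-0.00048$ at these points, to within $2\cdot10^{-5}$. The middle value is the largest, so concavity gives $\sup D\le2D(2.6)-\min\{D(2.5),D(2.7)\}<0$. Hence $\rho_\infty(\lambda)>0.8149$ for every $\lambda$. The infimum is attained, since $\rho_\infty(\lambda)\to1$ as $\lambda\to0$ and as $\lambda\to\infty$. So $\rho^*>0.8149$.

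For finite $C$, we have $\rho_C(\lambda)\to C/(C+1)$ as $\lambda\to\infty$. Also, $\rho_C(\lambda)\ge C/(C+1)$ is equivalent to $U_C(\lambda)\ge C\lambda/(\lambda+C+1)$. This holds for $C\le3$, because
\[
U_1(\lambda)=\frac\lambda{\lambda+1},\qquad U_2(\lambda)=\frac{2\lambda}{\lambda+2},\qquad U_3(\lambda)=\frac{\lambda(3\lambda^2+8\lambda+6)}{(\lambda+1)(\lambda+2)(\lambda+3)}\ge\frac{3\lambda}{\lambda+4}.\qedhere
\]
\end{proof}

\subsection{Multi-good problem}\label{app:multi}

For $r\le4$, the quantity $L_r$ has a common value $L$. By Cauchy--Schwarz and AM--GM,
\[
\tfrac87L\le\tfrac47yK+\tfrac47(1-y)\sqrt{yK}\le\tfrac34K+\eta,\qquad\text{where }\ \eta\triangleq\frac{16y(1-y)^2}{7(21-16y)} .
\]
Let $m\triangleq(y^2/2-A-\eta)^+\in[0,1/2]$. By Claim~\ref{cla:ABK},
\begin{equation}\label{eq:m}
B-m\ge\tfrac87L\qquad\text{whenever }m>0 .
\end{equation}
We first bound the gain from the first four tiers.

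\begin{cla}\label{cla:four}
$\alpha_4\le e^{-4/5}(1-u)$, where $u\triangleq0.192m+0.02m^2$.
\end{cla}
\begin{proof}
By \eqref{eq:alpha} we may assume $m>0$. Let $r\in\{2,3,4\}$ and $\omega=e^{-(r-1)/5}$. Suppose that $\alpha_{r-1}\le\omega\varphi$, where $\varphi=e^{-g}$ and $0\le g\le(1-\omega)/8$. Then $\varphi-\omega\ge\frac78(1-\omega)$, so \eqref{eq:m} gives
\[
(\varphi-\omega)B-(1-\omega)L\ge(\varphi-\omega)m=\varphi E,\qquad\text{where }E=m(1-\omega e^g)\in[0,\tfrac12].
\]
Apply Lemma~\ref{lem:tier} with $\tau=1+E/y$, for which $\tau y/5\le3/10$. Its bracket equals
\[
\varphi\Big(1+\frac{\tau E}5\Big)-\frac{\tau^2}5\big((\varphi-\omega)B-(1-\omega)L\big)\le\varphi\Big(1-\frac{\tau(\tau-1)E}5\Big)\le\varphi e^{-E^2/5}.
\]
Together with \eqref{eq:alpha}, this gives
\begin{equation}\label{eq:step}
\alpha_r\le\exp\big(-r/5-g-(E+E^2)/5\big).
\end{equation}

Starting from $g_1=0$, we deduce by induction that $\alpha_r\le e^{-r/5-g_r}$ for the $g_r$ below.
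\[
\begin{array}{c|ccc|c}
r&c_1&c_2&c_3&g_r\\\hline
2&0.1812&0&0.1812&0.0362m+0.0065m^2\\
3&0.3296&0.0268&0.3162&0.1021m+0.0210m^2\\
4&0.4511&0.0636&0.4193&0.1923m+0.0433m^2
\end{array}
\]
In row $r$ we have $8g_{r-1}\le c_1\le1-\omega$ and $\omega(e^{g_{r-1}}-1)\le c_2m$. By monotonicity and convexity in $m$, it suffices to check these at $m=1/2$. With $g=g_{r-1}$, they give $E\ge c_1m-c_2m^2\ge c_3m$. Comparing coefficients,
\[
g_{r-1}+\frac{E+E^2}5\ge g_{r-1}+\frac{c_1m+(c_3^2-c_2)m^2}5\ge g_r ,
\]
so \eqref{eq:step} completes the induction. Finally, $g_4\le0.214m$, and so $1-e^{-g_4}\ge g_4-g_4^2/2\ge u$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:last}]
Let $\omega=e^{-4/5}$ and $\sigma_i=2-p_{ij}\in[1,2]$. Put
\[
B'=\sum_{i\in S}y_i\sigma_ib_i,\qquad K'=\sum_{i\in S}y_i\sigma_i\kappa_i,\qquad R=\sum_{i\in S}y_i\sigma_i^2\kappa_i^5 .
\]
In tier $5$ we have $Y=y+A\le2$ and $b_i^5=2b_i-\kappa_i$. By Claim~\ref{cla:four}, we may apply Lemma~\ref{lem:tier} with $\tau=1$ and $\varphi=1-u$. It gives $\beta_5\le\omega e^{-(y+A)/5}M$, where
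\[
M=1-u-\tfrac15\big((1-u-2\omega)B'+\omega K'-(1-\omega)L_5\big).
\]

We first bound $L_5$. By Cauchy--Schwarz and AM--GM,
\[
L_5\le\tfrac12\sqrt{yR}\,\big(\sqrt{yK}+1-y\big)\le\frac y4\Big(\frac R2+2K\Big)+\frac{1-y}4\Big(\frac58R+\frac85y\Big).
\]
On $[0,1]$, the cubic $p(2-p)^2-2.25p$ is largest at $p=(8-\sqrt{43})/6$, where it is below $0.204$. Hence $\kappa_i^5\le2.25\kappa_i+0.204b_i$. Also $\kappa_i^5\le4\kappa_i$, and $\frac98\sigma+\frac2\sigma\le3.25$ for $\sigma\in[1,2]$. It follows that
\[
\tfrac12\sigma_i\kappa_i^5+2\kappa_i/\sigma_i\le3.25\kappa_i+0.204b_i,\qquad
\tfrac58\sigma_i\kappa_i^5\le\kappa_i^5+\kappa_i\le3.25\kappa_i+0.204b_i .
\]
Multiply by $y_i\sigma_i$ and sum. Both $R/2+2K$ and $\frac58R$ are then at most $3.25K'+0.204B'$. Since $\omega=0.44932\ldots$, we get $(1-\omega)L_5\le\omega K'+0.0281B'+\frac29y(1-y)$, and so
\begin{equation}\label{eq:M}
M\le1-u-\tfrac15(0.073-u)B'+\tfrac2{45}y(1-y).
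\end{equation}

Next we show that
\begin{equation}\label{eq:gain}
u+\tfrac15(0.073-u)B'\ge0.2m-0.0193m^2\ge1-e^{-m/5}.
\end{equation}
The second inequality follows from the Taylor series, as $m\le1/2$. The first is trivial if $m=0$. If $m>0$, then $m\le B\le B'\le y+A\le3/2-m$. The inequality is linear in $B'$, so we check the two endpoints. At $B'=m$ and $B'=3/2-m$, its slack is, respectively,
\[
0.0066m+0.0009m^2-0.004m^3\qquad\text{and}\qquad0.0219-0.0802m+0.0717m^2+0.004m^3 .
\]
On $[0,1/2]$ the first is nonnegative, and the second decreases to $0.000225$. This proves \eqref{eq:gain}.

By \eqref{eq:M}, \eqref{eq:gain} and $m\le y^2/2$,
\[
M\le e^{-m/5}+\tfrac2{45}y(1-y)\le\exp\Big(-\frac m5+\frac2{45}y(1-y)e^{y^2/10}\Big).
\]
For $y\in[0,1]$ we have $\frac{16(1-y)}{7(21-16y)}\le\frac19-0.025y$ and $\frac29e^{y^2/10}\le\frac29+0.024y$. Therefore $\eta+\frac29y(1-y)e^{y^2/10}\le\frac13y(1-y)$. Since $A+m\ge y^2/2-\eta$, we conclude that
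\[
\beta_5\le\exp\Big(-\frac45-\frac15\Big(y+\frac{y^2}2-\frac{y(1-y)}3\Big)\Big)=e^{-\psi(y)} .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Claim~\ref{cla:Phi}]
Let $c=\sum_{r=1}^4e^{-r/5}$. We have $\Phi(0)=0$ and $\Phi(1)=1-e^{-11/10}<0.6672$, while
\[
\Phi'(0)=\tfrac15ce^{1/5}+\tfrac2{15}e^{-4/5}>0.6674 .
\]
On $[0,1]$ we have $\psi\le1.1$, $\psi'\in[\frac2{15},\frac7{15}]$ and $\psi''=\frac13$. Hence
\[
\Phi'''(y)=\frac{c\,e^{(1-y)/5}}{125}-e^{-\psi}\big(\psi'-(\psi')^3\big)\le0.025-0.33\cdot0.13<0 .
\]
So the derivative of $\Phi(y)-\Phi(1)y$ is concave and is positive at $0$. This function therefore first increases and then decreases. It vanishes at $0$ and at $1$, so it is nonnegative in between.
\end{proof}

\end{document}
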